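\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{nonumtheorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\lin}{\multimap}
\newcommand{\DB}{\overline{!}}
\newcommand{\DP}{\overline{\S}}
\newcommand{\rl}[3]{(#1)\ \dfrac{#2}{#3}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\Bx}{\mathcal{B}}
\newcommand{\red}{\leadsto^{*}}
\newcommand{\Sym}{\mathbf{sym}}
\newcommand{\List}{\mathbf{list}}
\newcommand{\Tape}{\mathbf{tape}}
\newcommand{\nm}[1]{\mathit{#1}}

\begin{document}
\title[Light Affine Logic Revisited]
{Light Affine Logic Revisited\\
(Short Proofs of P-Time Correctness and Completeness)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the two theorems of Asperti and
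Roversi on Intuitionistic Light Affine Logic. At fixed depth, cut elimination
takes polynomially many steps (P-Time correctness), and every P-Time Turing
machine is simulated by a derivation (P-Time completeness). Correctness is
proved directly in the sequent calculus, without weights. We order the steps
so that, once copying begins at a level, each box is copied before anything
is added to it. Completeness is proved without numerals, arithmetic or a
predecessor. A single list serves as the tape and as the clock, and a
transition is one pass over that list.
\end{abstract}

\maketitle

\section{Introduction}

Light logics describe polynomial time by restricting the shape of proofs.
The first of them is Girard's Light Linear Logic \cite{Gi98}. Asperti
\cite{As98} added free weakening to it, and Roversi \cite{Ro99} repaired the
encoding of Turing machines. Their joint paper \cite{AR00} establishes two
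results on the intuitionistic affine system, ILAL.

\begin{nonumtheorem}[Correctness]
For derivations of ILAL of any fixed depth, the number of steps needed to
eliminate all cuts is polynomial in the size of the derivation.
\end{nonumtheorem}

The bound in \cite{AR00} is $O(D^{3^\partial})$, for dimension $D$ and depth
$\partial$. It counts steps on proof nets, so commutations are free, and so is
garbage collection. For the same steps we obtain
$(\partial+1)D^{2^\partial}$, on derivations and on nets. We also bound the
number of all steps in the sequent calculus.

\begin{nonumtheorem}[Completeness]
A Turing machine whose running time is bounded by a polynomial of degree
$\vartheta$ is simulated by a derivation of
$\Tape\lin\S^{\vartheta+6}\Tape$, where $\Tape$ is the type of binary words.
\end{nonumtheorem}

Our construction allows any exponent from
$2\lceil\log_2(\vartheta+1)\rceil+3$ upwards, which includes $\vartheta+6$.
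Bounds of both these kinds are known, see \cite{Te07,BT04}. The contribution of
this paper lies in the proofs.

\subsection{Earlier proofs}

The syntactic proofs of correctness follow Girard in normalizing one level at
a time. The delicate point is that a level at most squares the size. A box may
absorb copies of other boxes and then be copied itself, so the copying factors
seem to multiply. This is controlled by weights on boxes or contractions in
\cite{Gi98,AR00}, and by an auxiliary unfolding of terms in the work of Terui
\cite{Te07} and Madet \cite{Ma12}. Baillot and Terui \cite[\S4.2]{BT04} treat a
fragment of ILAL by following the variable occurrences that successive
duplications consume. Dal Lago and Hofmann \cite{DH10} use a realizability
model to bound the cost of the represented functions.

Our argument is closest to those of \cite{Gi98,Te07}. From them we keep the
levels, the idea of doing linear steps first, and the observation that copying
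a box with one input does not increase the number of contractions. The ``box
cuts'' below correspond to Terui's $!$-redexes. We then eliminate these cuts
in Gentzen's order, topmost first. In that order the box being copied is always
one of the boxes present when copying began. The factors never multiply, and
the size estimate is a sum over disjoint subderivations. Since we work on
derivations, no intermediate calculus has to be related to the logic.

The proof of completeness in \cite{Ro99,AR00} represents the tape by two
stacks inside one box, pops them by the technique used for the predecessor, and
evaluates the time bound on Church numerals. It is adapted to other systems in
\cite{BT04,Mat04}, while Murawski and Ong \cite{MO04} go through a function
algebra. We use one list and the three-cell rule familiar from computation
tableaux \cite{Co71}. The list iterates its own transition function and squares
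its length while doing so. Hence no polynomial is ever encoded. Several
ingredients are borrowed. Lists with a single constructor and elements of a
finite type occur in \cite{MT03}, copying by iteration in \cite{Gi98,AR00},
repeated squaring in \cite{BT04}, and finite-state passes over Church-encoded
words in \cite{NP20}.

Sections~\ref{s:ilal} and~\ref{s:steps} fix the calculus and its reduction
steps, and Section~\ref{s:correct} proves correctness.
Section~\ref{s:syntax} recalls the term notation of \cite{AR00}.
Section~\ref{s:lists} programs a few operations on lists, from which
Section~\ref{s:complete} obtains completeness. Section~\ref{s:concl} concludes.

\section{Intuitionistic Light Affine Logic}\label{s:ilal}

Formulas are given by
$A::=\alpha\mid A\lin A\mid A\otimes A\mid{!A}\mid\S A\mid\forall\alpha.A$,
and the rules are in Figure~\ref{f:ilal}. A context is a finite set of named
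assumptions, so no exchange rule is needed. We show names only when they
matter.

\begin{figure}[htbp]
\begin{gather*}
\rl{\nm{Ax}}{}{A\vdash A}\qquad
\rl{\nm{Cut}}{\Gamma\vdash A\quad A,\Delta\vdash C}{\Gamma,\Delta\vdash C}
\\[1ex]
\rl{\nm{Weak}}{\Gamma\vdash C}{\Gamma,A\vdash C}\qquad
\rl{\nm{Contr}}{\Gamma,!A,!A\vdash C}{\Gamma,!A\vdash C}
\\[1ex]
\rl{\lin_l}{\Gamma\vdash A\quad B,\Delta\vdash C}
 {\Gamma,A\lin B,\Delta\vdash C}\qquad
\rl{\lin_r}{\Gamma,A\vdash B}{\Gamma\vdash A\lin B}
\\[1ex]
\rl{\otimes_l}{\Gamma,A,B\vdash C}{\Gamma,A\otimes B\vdash C}\qquad
\rl{\otimes_r}{\Gamma\vdash A\quad\Delta\vdash B}
 {\Gamma,\Delta\vdash A\otimes B}
\\[1ex]
\rl{\forall_l}{\Gamma,A[B/\alpha]\vdash C}{\Gamma,\forall\alpha.A\vdash C}
\qquad
\rl{\forall_r}{\Gamma\vdash A}{\Gamma\vdash\forall\alpha.A}\
(\alpha\notin FV(\Gamma))
\\[1ex]
\rl{!}{\Gamma\vdash A}{!\Gamma\vdash{!A}}\ (|\Gamma|\le1)\qquad
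\rl{\S}{\Gamma,\Delta\vdash A}{!\Gamma,\S\Delta\vdash\S A}
\end{gather*}
\caption{The rules of ILAL}\label{f:ilal}
\end{figure}

The \emph{left rules} are $\nm{Weak}$, $\nm{Contr}$, $\lin_l$, $\otimes_l$ and
$\forall_l$. The \emph{right rules} are $\lin_r$, $\otimes_r$, $\forall_r$ and
the two \emph{modal rules} $!$ and $\S$. A left rule \emph{acts} on the
assumption singled out in its conclusion. Axioms and modal rules act on all the
assumptions of their conclusion, and the other rules act on none. An assumption
that is not acted on comes from exactly one premise.

A \emph{box} is a subderivation that ends with a modal rule. A $!$-box has at
most one assumption, its \emph{input}, and this is a $!$-formula.

\begin{definition}[Measures of a Derivation]
The \emph{size} $|\Pi|$ is the number of rules in $\Pi$. The \emph{dimension}
$D(\Pi)$ is the number of rules other than $\nm{Ax}$, $\nm{Cut}$ and
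$\nm{Weak}$. The \emph{depth} is the largest number of modal rules on a branch.
A rule is \emph{outer} if no modal rule lies strictly below it.
\end{definition}

Dimension and depth agree with those of the proof net of $\Pi$ in \cite{AR00}.

\section{Cut Elimination on Derivations}\label{s:steps}

Write $\cut_x(\Pi,\Theta)$ for the cut between a derivation $\Pi$ of
$\Gamma\vdash A$ and a derivation $\Theta$ of $x:A,\Delta\vdash C$. Other rules
are written as operators in the same way. The steps are the usual ones, and
apply anywhere in a derivation.

A \emph{left commutation} applies when $\Pi$ ends with a left rule or a cut. It
moves our cut into the premise of that rule from which the conclusion $A$
comes. A \emph{right commutation} applies when the last rule of $\Theta$ does
not act on $x$. It moves our cut into the premise that contains $x$, renaming
an eigenvariable if necessary.

The remaining steps are in Figure~\ref{f:steps}. Erasure applies when the
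weakened assumption is $x$, and it introduces $\Gamma$ by $|\Gamma|$
weakenings. In a shifting step $(\lozenge,\lozenge')$ is $(!,!)$, $(!,\S)$ or
$(\S,\S)$, and the other assumptions keep their modalities. In a duplication
$\Bx$ is a $!$-box. The new contraction joins the inputs of its two copies, and
is omitted if $\Bx$ has no input. Linear steps, shifting steps and duplications
are the \emph{key steps}. They are the steps counted in \cite{AR00}.

\begin{figure}[htbp]
\[
\begin{array}{lrcl}
\text{axiom}&\cut_x(\nm{Ax},\Theta)&\rhd&\Theta\\
 &\cut_x(\Pi,\nm{Ax})&\rhd&\Pi\\[.7ex]
\text{erasure}&\cut_x(\Pi,\nm{Weak}(\Theta))&\rhd&
 \nm{Weak}^{|\Gamma|}(\Theta)\\[.7ex]
\text{linear}&\cut_x({\lin_r}(\Pi),{\lin_l}(\Theta_1,\Theta_2))&\rhd&
 \cut(\cut(\Theta_1,\Pi),\Theta_2)\\
 &\cut_x({\otimes_r}(\Pi_1,\Pi_2),{\otimes_l}(\Theta))&\rhd&
 \cut(\Pi_1,\cut(\Pi_2,\Theta))\\
 &\cut_x(\forall_r(\Pi),\forall_l(\Theta))&\rhd&
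 \cut(\Pi[B/\alpha],\Theta)\\[.7ex]
\text{shifting}&\cut_x(\lozenge(\Pi),\lozenge'(\Theta))&\rhd&
 \lozenge'(\cut_x(\Pi,\Theta))\\[.7ex]
\text{duplication}&\cut_x(\Bx,\nm{Contr}(\Theta))&\rhd&
 \nm{Contr}(\cut(\Bx,\cut(\Bx,\Theta)))
\end{array}
\]
\caption{The non-commutative steps. A rule displayed in a right premise acts on
$x$.}\label{f:steps}
\end{figure}

\begin{fact}\label{fact:steps}
Every step yields a derivation of the same sequent, of no greater depth. A step
other than duplication increases neither size nor dimension. Linear and
shifting steps decrease the dimension.
\end{fact}

This is read off the steps. For erasure, note that each assumption in $\Gamma$
goes back to an axiom or a weakening of its own, so that $|\Gamma|\le|\Pi|$.

\section{P-Time Correctness}\label{s:correct}

The goal of this section is the following bound.

\begin{theorem}\label{t:correct}
A derivation of size $n$, dimension $D$ and depth at most $\partial$ reduces to
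a cut-free derivation in at most $(\partial+1)\,n^{2^{\partial+1}}$ steps, of
which at most $(\partial+1)\,D^{2^\partial}$ are key steps.
\end{theorem}

\subsection{Proving P-Time Correctness}

We remove the outer cuts in two passes, and then recur inside the boxes.

\begin{definition}[Box Cut]
A \emph{box cut} is a cut whose left premise is a $!$-box.
\end{definition}

\begin{proposition}\label{p:linear}
A derivation of size $n$ reduces, in at most $n^2$ steps and with no
duplication, to a derivation whose outer cuts are all box cuts.
\end{proposition}

\begin{proof}
Among the outer cuts that are not box cuts take a topmost one, with cut
assumption $x:A$. Commute it on the left until its left premise ends with an
axiom or a right rule. If that rule is an axiom, apply the axiom step. If it is
$(!)$, we have a box cut, and we leave it there.

Otherwise $A$ is not a $!$-formula. Commute the cut on the right until it meets
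a rule that acts on $x$. When it crosses a box cut it enters the right premise,
since $x$ cannot be the input of a $!$-box. The rule it meets is neither
$\nm{Contr}$ nor $(!)$. So an axiom, erasure, linear or shifting step applies,
and we perform it.

Call this a round. It takes at most $n$ steps, because the size stays at most
$n$ and each commutation lowers the number of rules above the cut. Every box
cut that is not erased remains a box cut. Now consider the dimension plus the
number of outer cuts that are not box cuts. A round disposes of one such cut.
Only a linear step creates outer cuts, at most two, and it lowers the dimension
by two. The sum therefore drops in every round, and initially it is at most
$n$.
\end{proof}

\begin{proposition}\label{p:copy}
Let $\Pi$ have $c$ outer contractions and $b$ outer cuts, all of them box cuts.
Then $\Pi$ reduces to a derivation $\Pi'$ without outer cuts such that
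\[
|\Pi'|\le(c+1)\,|\Pi|,\qquad D(\Pi')\le(c+1)\,D(\Pi).
\]
This takes at most $b(c+1)|\Pi|$ steps, of which at most $b(2c+1)$ are key
steps.
\end{proposition}

\begin{proof}
Take a topmost outer cut $\cut_x(\Bx,\Theta)$, and trace $x$ upwards through
the outer rules of $\Theta$. Its formula is a $!$-formula. So the only rules
that can act on it are contractions, where the trace forks, and axioms,
weakenings and modal rules, where it ends. The trace is thus a tree with some
number $k$ of forks and $k+1$ ends.

Push the cut along this tree by right commutations. At a fork, duplicate, and
finish with the upper of the two new cuts before moving the lower one. At an
end, apply the axiom, erasure or shifting step. The result is $\Theta$ with the
following changes.
\begin{itemize}
\item Each fork has become a contraction on the input of $\Bx$, or has
disappeared if there is no input.
\item At each end, an axiom has become $\Bx$, or a weakening has become at most
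one weakening, or a box has absorbed the premise of $\Bx$ and one cut.
\end{itemize}
There is one outer cut fewer. Neither the number of outer contractions nor the
number of outer rules has grown. As we repeat the operation we therefore always
have $k\le c$, and at most $|\Pi|$ outer rules.

The operation uses $k$ duplications and at most $k+1$ shifting steps. Each of
the $k+1$ copies of the cut climbs a single branch, with one step per outer
rule, so there are at most $(k+1)|\Pi|$ steps in all. Each end gains at most
$|\Bx|$ rules and the original $\Bx$ is gone. So the size grows by at most
$c\,|\Bx|$, and likewise the dimension by at most $c\,D(\Bx)$.

Since the cut was topmost, the boxes of the other outer cuts lie outside the
subderivation we rewrote. \emph{Each of them is still exactly as in $\Pi$ when
its turn comes.} These $b$ boxes are disjoint parts of $\Pi$. Hence the total
growth is at most $c\,|\Pi|$ in size and $c\,D(\Pi)$ in dimension.
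\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:correct}]
We may assume $n\ge2$, and we use induction on $\partial$. Apply
Proposition~\ref{p:linear}, and let $D_1$ be the dimension of the result. By
Fact~\ref{fact:steps} this uses at most $D-D_1$ key steps. If $\partial=0$
there are no box cuts, and we are done.

Otherwise apply Proposition~\ref{p:copy}. If $b=0$ nothing happens, and if
$b\ge1$ then $c+1\le b+c\le D_1\le n$. In both cases the result has size at
most $n^2$ and dimension at most $D^2$. So far we have used at most
$n^2+n^3\le n^4$ steps. As $b(2c+1)\le(b+c)^2$, at most
$D-D_1+D_1^2\le D^2$ of them are key steps.

All remaining cuts lie in the premises $\Theta_i$ of the outer modal rules.
These are disjoint and have depth at most $\partial-1$. By induction, the
numbers of steps and of key steps needed to make them cut-free are at most
\[
\partial\sum_i|\Theta_i|^{2^{\partial}}\le\partial\,n^{2^{\partial+1}}
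\qquad\text{and}\qquad
\partial\sum_iD(\Theta_i)^{2^{\partial-1}}\le\partial\,D^{2^{\partial}} .
\]
It remains to add $n^4\le n^{2^{\partial+1}}$ and $D^2\le D^{2^\partial}$.
\end{proof}

\subsection{Proof Nets}

Nothing else in this paper uses nets, but the bound of \cite{AR00} is stated
for them, so we recover that form too. The nets of \cite[\S3]{AR00} are
generated by clauses that mirror the rules, and by a \emph{unit}, which amounts
to an extra initial sequent $\vdash A$. By definition, then, every net is the
graph of a derivation with units. A commutation leaves the graph unchanged. An
axiom step is part of the garbage collection, which is not counted. Our key
steps are the linear, shifting and polynomial steps of \cite[\S4]{AR00}, and a
net is called \emph{normal} there if none of these three applies.

\begin{corollary}
A net of dimension $D$ and depth $\partial$ reduces to a normal net with at
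most $(\partial+1)D^{2^\partial}$ key steps.
\end{corollary}

\begin{proof}
Nets erase node by node, so we run our strategy without the erasure step. Call
a cut \emph{dead} if its left premise is a unit, or if its right premise ends
by weakening the cut assumption. We never reduce a dead cut, and no longer
count it as a cut. Together with its weakening, if any, it is treated as a left
rule that acts on no assumption. Other cuts commute through it.

In Proposition~\ref{p:linear} a round may now end with the cut becoming dead,
and the sum still drops. In Proposition~\ref{p:copy} an end that is a weakening
keeps its copy of $\Bx$ in a dead cut. This is within the allowance of $D(\Bx)$
for each end, and adds no outer contraction. So the estimates for dimension and
key steps are unchanged. In the final net each cut faces a unit or a weakening,
and no key step applies.
\end{proof}

\section{The Concrete Syntax}\label{s:syntax}

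We write derivations in the notation of \cite{AR00}, of which we need the terms
\[
M,N::=x\mid\lambda x.M\mid\lambda x\otimes y.M\mid MN\mid M\otimes N
\mid{!M}\mid\DB M\mid\S M\mid\DP M .
\]
The four modal prefixes bind more tightly than application. The relation
$\leadsto$ is the closure under all contexts of
\begin{gather*}
(\lambda x.M)N\leadsto M[N/x],\qquad
(\lambda x\otimes y.M)(N\otimes N')\leadsto M[N/x,N'/y],\\
\DB\,!M\leadsto M,\qquad \DP\,\S M\leadsto M .
\end{gather*}

Terms are assigned to derivations as follows. An axiom gives a variable, a cut
substitutes, and a contraction identifies two variables. Weakening and the
quantifier rules leave the term unchanged. Rule $\lin_l$ substitutes $xM$ for
the variable of type $B$, where $x:A\lin B$ is new and $M$ is the term of the
left premise. Rule $\otimes_l$ joins two variables into a pattern, $\lin_r$
abstracts a variable or a pattern, and $\otimes_r$ forms a pair. A modal rule
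turns $M$ into $!M$ or $\S M$. It also replaces each assumption $x$ by $\DB x$
or $\DP x$, according to the modality that $x$ receives.

Our terms can therefore be checked as in the polymorphic affine
$\lambda$-calculus, with two additions. Variables of $!$-type may be repeated.
Inside a box, a \emph{door} $\DB N$ or $\DP N$ has type $A$ if $N$, typed
outside that box, has type $!A$ or $\S A$ respectively. A $!$-box may have at
most one door, of the form $\DB N$.

For closed $F:A\lin\S^iB$ and $G:B\lin C$, where $i\ge0$, put
\[
F\mathbin{;}G=\lambda x.\S^i\bigl(G\ \DP^{\,i}(Fx)\bigr):A\lin\S^iC .
\]
If $FU\red\S^iV$ and $GV\red W$, then $(F\mathbin{;}G)U\red\S^iW$. This
composition associates to the left.

\section{Encoding Lists}\label{s:lists}

Fix a finite alphabet $\mathcal A=\{\gamma_1,\dots,\gamma_r\}$ that contains a
letter $\top$. We identify $\gamma_j$ with the projection
$\lambda y_1\dots y_r.y_j$, of type
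$\Sym=\forall\beta.\beta\lin\dots\lin\beta\lin\beta$. For closed terms
$M_\sigma:X$, one for each letter $\sigma$, the closed term
\[
\nm{case}(\sigma\mapsto M_\sigma)
=\lambda a.a\,M_{\gamma_1}\dots M_{\gamma_r}:\Sym\lin X
\]
reduces to $M_\sigma$ when applied to $\sigma$. A word
$w=\sigma_1\dots\sigma_m$ is represented by
\begin{align*}
[w]&=\lambda c.\S\bigl(\lambda z.\DB c\ \sigma_1(\cdots(\DB c\ \sigma_m\,z)
\cdots)\bigr):\List,\\
\List&=\forall\alpha.\,!(\Sym\lin\alpha\lin\alpha)\lin\S(\alpha\lin\alpha).
\end{align*}
For all terms $N$ and $Z$, three steps give
\begin{equation}\label{e:iter}
\DP([w]\,N)\ Z\ \red\ \DB N\,\sigma_1(\cdots(\DB N\,\sigma_m\,Z)\cdots),
\end{equation}
and if $N$ is $!F$, each $\DB N$ reduces to $F$.

Figure~\ref{f:lists} defines the operations we need. In $\nm{fold}$, the terms
$s_\sigma:X\lin X$ and $e:X$ are closed, and the quantifier in the type of $l$
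is instantiated to $X$. In $\nm{cons}$ and $\nm{pad}$ the arguments are
instantiated to the variable $\alpha$ of the result.

\begin{figure}[htbp]
\begin{align*}
\nm{cons}_\sigma&=\lambda l\,c.\S\bigl(\lambda z.\DB c\ \sigma\,
 (\DP(l\,c)\ z)\bigr):\List\lin\List\\
\nm{pad}&=\lambda u\,l\,c.\S\bigl(\lambda z.\DP(l\,c)\,
 (\DP(u\ !(\lambda a.\DB c\ \top))\ z)\bigr):\List\lin\List\lin\List\\
\nm{fold}(\sigma\mapsto s_\sigma,\,e)&=\lambda l.\S\bigl(
 \DP(l\ !\nm{case}(\sigma\mapsto s_\sigma))\ e\bigr):\List\lin\S X\\
\nm{coerc}&=\nm{fold}(\sigma\mapsto\nm{cons}_\sigma,\,[\varepsilon])
 :\List\lin\S\List\\
\nm{copy}&=\nm{fold}\bigl(\sigma\mapsto\lambda u\otimes v.\,
 !(\nm{cons}_\sigma\,\DB u)\otimes(\nm{cons}_\sigma\,v),\
 ![\varepsilon]\otimes[\varepsilon]\bigr)\\
&\qquad:\List\lin\S(!\List\otimes\List)
\end{align*}
\caption{Operations on lists}\label{f:lists}
\end{figure}

\begin{fact}\label{fact:lists}
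For all words $w=\sigma_1\dots\sigma_m$ and $w'$,
\begin{gather*}
\nm{cons}_\sigma[w]\red[\sigma w],\qquad
\nm{pad}\,[w]\,[w']\red[w'\top^m],\\
\nm{fold}(\sigma\mapsto s_\sigma,\,e)\,[w]\red
\S\bigl(s_{\sigma_1}(\cdots(s_{\sigma_m}e)\cdots)\bigr),\\
\nm{coerc}\,[w]\red\S[w],\qquad
\nm{copy}\,[w]\red\S(![w]\otimes[w]).
\end{gather*}
\end{fact}

The first three reductions follow from \eqref{e:iter}. The last two follow from
the first and the third, evaluating from the inside out.

\section{P-Time Completeness}\label{s:complete}

We use the machines of \cite{AR00}. The tape symbols are $0$, $1$, a blank
$\star$, and two end markers $\bot$ and $\top$. A marker that is overwritten is
renewed one cell further out. Equivalently, the tape is infinite in both
directions, and on input $x\in\{0,1\}^*$ it starts as
$\cdots\bot\bot\,x\,\top\top\cdots$. The head starts in state $\mathsf s_0$, on
the cell after the last $\bot$. Once in the accepting state the machine does
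nothing more.

Each machine comes with a polynomial $p$ with coefficients in $\mathbb N$. It
\emph{outputs} $y$ on $x$ if it accepts within $p(|x|)$ steps, and $y$ is then
the sequence of bits to the left of the first $\star$ (all the bits, if there
is no $\star$). A binary word $x=x_1\dots x_n$ is represented by
\begin{align*}
\hat x&=\lambda f_0f_1.\S\bigl(\lambda z.\DB f_{x_1}(\cdots(\DB f_{x_n}\,z)
\cdots)\bigr):\Tape,\\
\Tape&=\forall\alpha.\,!(\alpha\lin\alpha)\lin{!(\alpha\lin\alpha)}\lin
\S(\alpha\lin\alpha).
\end{align*}

\begin{theorem}\label{t:complete}
Let $T$ be a machine whose polynomial has degree $\vartheta$, and let $k$ be
the least natural number with $2^k>\vartheta$. For every $d\ge2k+3$, and in
particular for $d=\vartheta+6$, there is a closed term
$\hat T:\Tape\lin\S^d\Tape$ such that $\hat T\hat x\red\S^d\hat y$ whenever $T$
outputs $y$ on $x$.
\end{theorem}

The value $\vartheta+6$ is admissible because either $k=0$, or
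$\vartheta\ge2^{k-1}\ge2k-2$. The rest of the section constructs $\hat T$.

\subsection{Configurations}

Add a state $\mathsf s_*$ in which the machine leaves the scanned symbol alone,
moves right, and enters $\mathsf s_0$. At the price of one step, the head can
now start on the last $\bot$.

Let $\mathcal A$ consist of the tape symbols and of the pairs of a state and a
tape symbol. A configuration is a two-way infinite word over $\mathcal A$,
taken up to translation, with exactly one pair. The pair marks the head. The
next content of a cell depends only on that cell and its two neighbours. So it
is given by a function $\rho:\mathcal A^3\to\mathcal A$, which returns the
middle letter when none of the three is a pair.

A finite word $w$ \emph{displays} the configuration
$\cdots\bot\bot\,w\,\top\top\cdots$. For $w=\sigma_1\dots\sigma_m$ define
\[
\rho(w)=\tau_1\dots\tau_m,\qquad
\tau_i=\rho(\sigma_{i-2},\sigma_{i-1},\sigma_i),\qquad
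\sigma_{-1}=\sigma_0=\bot .
\]

\begin{fact}\label{fact:next}
If $w$ displays a configuration and $j\ge2$, then $\rho(w\top^j)$ displays the
next one.
\end{fact}

Indeed, put $\sigma_i=\bot$ for $i\le0$ and $\sigma_i=\top$ for $i>m$, and
define $\tau_i$ by the same formula for all $i\in\mathbb Z$. This is the next
configuration, translated by one cell. It has $\tau_i=\bot$ for $i\le0$ and
$\tau_i=\top$ for $i>m+2$.

\subsection{Transition Function}

To compute $\rho(w)$ it is enough to remember the last two letters read. So we
iterate at the type $X=\Sym\lin\Sym\lin\alpha$. Three nested uses of
$\nm{case}$ give a closed term
\[
H:\Sym\lin\Sym\lin\Sym\lin(\Sym\lin\alpha\lin\alpha)\lin X\lin\alpha
\]
such that, for all letters $\sigma,\sigma',\sigma''$ and
$\tau=\rho(\sigma,\sigma',\sigma'')$,
\[
H\,\sigma\,\sigma'\sigma''\red\lambda f\,g.\,f\,\tau\,(g\,\sigma'\sigma'').
\]
Letters are closed terms, so the entries of this table duplicate no variable.
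Put
\begin{align*}
G&=\lambda a\,g\,b\,b'.\,H\,b\,b'\,a\ \DB c\ g:\Sym\lin X\lin X,\\
\nm{sweep}&=\lambda l\,c.\S\bigl(\lambda z.\DP(l\ !G)\,(\lambda b\,b'.z)\,
\bot\,\bot\bigr):\List\lin\List .
\end{align*}
Here $G$ abbreviates a subterm of $\nm{sweep}$, and the box $!G$ has the single
door $\DB c$.

\begin{fact}\label{fact:sweep}
$\nm{sweep}\,[w]\red[\rho(w)]$.
\end{fact}

By \eqref{e:iter}, the body under $\lambda z$ reduces to
$K_1\sigma_{-1}\sigma_0$, where $K_i=G\,\sigma_i\,K_{i+1}$ for $1\le i\le m$
and $K_{m+1}=\lambda b\,b'.z$. The claim follows, since
\[
K_i\,\sigma_{i-2}\,\sigma_{i-1}\red
\DB c\ \tau_i\,(K_{i+1}\,\sigma_{i-1}\,\sigma_i)
\qquad\text{and}\qquad K_{m+1}\,\sigma_{m-1}\,\sigma_m\red z .
\]

\subsection{The Clock}

The same list now supplies the starting configuration, the number of steps, and
the amount of padding for each step:
\begin{align*}
\nm{run}&=\lambda u\otimes v.\S\Bigl(\DP\bigl(v\
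 !(\lambda a\,l.\,\nm{sweep}\,(\nm{pad}\ \DB u\ l))\bigr)\ \DB u\Bigr)
 :{!\List}\otimes\List\lin\S\List,\\
\nm{square}&=\nm{copy}\mathbin{;}\nm{run}:\List\lin\S^2\List .
\end{align*}
The quantifier in the type of $v$ is instantiated to $\List$. The repeated
variable $u$ has a $!$-type, and the $!$-box has one door.

\begin{proposition}\label{p:square}
Let $w$ have length $m\ge2$ and display a configuration. Then
$\nm{square}\,[w]\red\S^2[w']$, where $w'$ has length $m+m^2$ and displays the
configuration reached $m$ steps later.
\end{proposition}

\begin{proof}
By Fact~\ref{fact:lists}, $\nm{run}$ receives $![w]\otimes[w]$. By
\eqref{e:iter}, it applies $\lambda l.\,\nm{sweep}\,(\nm{pad}\,[w]\,l)$ to
$[w]$ exactly $m$ times. By Facts~\ref{fact:lists}--\ref{fact:sweep}, each
application adds $m$ letters and performs one transition.
\end{proof}

\subsection{The Whole Encoding}

Only input and output are missing. Let $R=p(1)+2$ and $h=(\mathsf s_*,\bot)$.
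With $R-1$ occurrences of $\nm{cons}_\bot$, put
\[
\nm{in}=\lambda t.\,\nm{cons}_\bot\bigl(\cdots\nm{cons}_\bot\bigl(\nm{cons}_h
(\lambda c.\,t\ !(\DB c\ 0)\ !(\DB c\ 1))\bigr)\cdots\bigr):\Tape\lin\List .
\]
For $t=\hat x$ the innermost argument reduces to $[x]$. Hence
$\nm{in}\ \hat x\red[\bot^{R-1}h\,x]$. This word has length $m_0=|x|+R\ge2$ and
displays the initial configuration.

For the output, define $s_\sigma:\Tape\lin\Tape$ by
\begin{gather*}
s_i=\lambda t\,f_0f_1.\S\bigl(\lambda z.\DB f_i\,(\DP(t\,f_0f_1)\ z)\bigr)
\quad(i=0,1),\\
s_\star=\lambda t.\hat\varepsilon,\qquad
s_\bot=s_\top=\lambda t.t,\qquad s_{(\mathsf s,\sigma)}=s_\sigma ,
\end{gather*}
and let
$\nm{out}=\nm{fold}(\sigma\mapsto s_\sigma,\hat\varepsilon):\List\lin\S\Tape$.
The term $s_i$ prefixes the bit $i$, and $s_\star$ discards everything to its
right. So $\nm{out}\,[w]\red\S\hat y$, where $y$ consists of the bits of $w$
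before the first $\star$.

\begin{proof}[Proof of Theorem~\ref{t:complete}]
Take
\[
\hat T=\nm{in}\mathbin{;}
\underbrace{\nm{square}\mathbin{;}\cdots\mathbin{;}\nm{square}}_{k+1}
\mathbin{;}
\underbrace{\nm{coerc}\mathbin{;}\cdots\mathbin{;}\nm{coerc}}_{d-2k-3}
\mathbin{;}\nm{out}\ :\ \Tape\lin\S^d\Tape .
\]
By Proposition~\ref{p:square}, the word passed to the last $\nm{square}$ has
length at least
\[
m_0^{2^k}\ \ge\ m_0^{\vartheta+1}\ \ge\ (p(1)+2)\,m_0^{\vartheta}
\ \ge\ p(|x|)+1 .
\]
That $\nm{square}$ alone performs this many transitions. Its result therefore
displays the accepting configuration, from which $\nm{out}$ extracts $\hat y$.
\end{proof}

\begin{remark}
Theorem~\ref{t:complete} is stated for $\leadsto$, as in \cite{AR00}, but the
reduction of Theorem~\ref{t:correct} computes the same output. Map terms to the
$\lambda$-calculus with pairs, by deleting the modal prefixes and reading
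pattern variables as projections. Cut elimination and $\leadsto$ both preserve
the image up to $\beta$-conversion. The image of a cut-free derivation is
normal, because left rules substitute only variables, applications $xM$ and
projections of variables. By the Church--Rosser theorem for that calculus,
every cut-free form of the derivation of $\hat T\hat x$ has the Church encoding
of $y$ as its image. That derivation has size $O(|x|+1)$ and a depth
independent of $x$, so polynomially many steps suffice.
\end{remark}

\section{Conclusions}\label{s:concl}

The restriction of $!$-boxes to one input has a single role in each proof. In
Proposition~\ref{p:copy} it keeps the number of outer contractions from
growing, and the topmost-first order turns this into the bound on size. In the
encoding it dictates the type $\List$. With one variable for each letter, as in
$\Tape$, a $!$-box has access to only one letter. With one variable for all
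letters it can choose which to write, and a transition becomes a single
iteration.

As in \cite{AR00}, the bounds count the steps of one strategy, and ignore the
size of formulas. Terui's theorem \cite{Te07} that all strategies of his
calculus are polynomial is a further result, which we have not reproved.

\end{document}
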